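\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}

\title{On the absence of skew branes on quadrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed manifold immersed in a non-degenerate quadric as a hypersurface always has two parallel tangent spaces. We give a short proof of this theorem of Tabachnikov, in the form due to Sha and Solomon, that is, for all $C^1$ immersions. If there were no parallel tangent spaces, a gradient flow would contract the manifold to a point.

{\it MSC}: 53A07, 53C50, 58E05

{\it Key words}: skew branes, quadrics, parallel tangent spaces, gradient flow
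\end{abstract}
\bigskip

\section{Introduction and formulation of results}

H. Steinhaus expected every closed space curve to have two parallel tangent lines. B. Segre \cite{Se} found counterexamples, now known as {\it skew loops}, and showed that none of them can be drawn on a sphere. M. Ghomi and B. Solomon \cite{G-S} later proved that ellipsoids are the only closed surfaces that carry no skew loops.

The question makes sense for an immersion $f: M^n \to V^{n+2}$ of a closed manifold in a real vector space; we always assume that $n \geq 1$. Write $T_x$ for the linear subspace $df(T_xM)$ of $V$. The immersion is a {\it skew brane} if $T_x \neq T_y$ whenever $x \neq y$. Examples with $n>1$ can be found in \cite{T-T}.

J. White \cite{Wh} excluded generic skew branes from spheres, and S. Tabachnikov \cite{Ta} excluded them from non-degenerate quadrics of every signature. The genericity assumption was removed, and the smoothness lowered to $C^1$, by Ghomi \cite{Gh} for loops on ellipsoids and by J.-P. Sha and Solomon \cite{S-S} in general. This note gives a simpler proof of the general statement.

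\begin{theorem} \label{main}
Let dot be a non-degenerate symmetric bilinear form on $V^{n+2}$, of any signature, and let $Q=\{v \in V \mid v \cdot v=1\}$. For every $C^1$ immersion $f: M^n \to Q$ of a closed smooth manifold there are points $x \neq y$ with $T_x=T_y$.
\end{theorem}

This contains Theorem 1 of \cite{Ta}. Paraboloids and cones are easier, and we treat them in section 3.

The earlier proofs study the function $\phi(x,y)=f(x) \cdot f(y)$ on $M \times M$. Its critical points give parallel tangent spaces, except on three sets: the diagonal, the locus of double points, and the locus of antipodal pairs. Most of the work goes into these sets. Tabachnikov computes the Hessian along each of them, distinguishes two cases according to the signature, and applies the Morse--Bott inequalities. Sha and Solomon, whose proof is the simplest we know of, show by transversality that the two loci are submanifolds. They then prove a retraction lemma using $C^1$ tubular neighborhoods, apply it once to exclude double points and once more to compute a cohomology group, and conclude by Lefschetz duality and the exact sequence of a pair.

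We keep the function $\phi$, but we do not need to know the structure of the two loci. Maximizing the absolute value of a linear function gives a slice $M \times \{o\}$ that contains no antipodal pairs. The gradient flow carries this one slice to the vicinity of the diagonal, and so contracts $M$. Transversality, tubular neighborhoods of the loci, duality and homology computations all drop out. The obstruction that remains is that a closed manifold is not contractible: the identity and a constant map have different degrees mod 2, see \cite[\S 4]{Mi}.

The idea of the last step is familiar in topological robotics. M. Farber \cite{Fa1} observed that only contractible spaces admit a continuous rule for joining pairs of points by paths, and gradient flows on $M \times M$ are a standard source of such rules \cite{Fa2}. S. Mescher and M. Stegemeyer \cite{M-S} use this circle of ideas to count parallel tangent spaces of hypersurfaces in Euclidean space. On a quadric the antipodal pairs stand in the way, and our contribution is to get around them by the choice of a slice.

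\section{Proof of Theorem \ref{main}}

Suppose that $f$ is a skew brane. Passing to a component, we assume that $M$ is connected. Orthogonality will always refer to the dot product.

Differentiating $f \cdot f=1$ shows that $T_x \perp f(x)$. Since the form is non-degenerate, the orthogonal complement of any 2-plane in $V$ has dimension $n$. Therefore:
\begin{equation} \label{two}
\mbox{\it if $T_x$ and $T_y$ are orthogonal to the same 2-plane, then $x=y$.}
\end{equation}

Let $\phi(x,y)=f(x) \cdot f(y)$. The first lemma is the common starting point of \cite{Wh, Ta, S-S}.

\begin{lemma} \label{crit}
If $f(x) \neq \pm f(y)$, then $(x,y)$ is not a critical point of $\phi$, and $|\phi(x,y)|<1$.
\end{lemma}

{\bf Proof}. At a critical point, $T_x \perp f(y)$ and $T_y \perp f(x)$, so both spaces are orthogonal to both vectors. By (\ref{two}), these vectors cannot be independent. As they lie on $Q$, we get $f(x)=\pm f(y)$ and $\phi(x,y)=\pm 1$. This applies to the maximum and the minimum of $\phi$, so $|\phi| \leq 1$. Hence any point with $|\phi|=1$ is an extremum, and is critical.
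\proofend

The second lemma provides the slice.

\begin{lemma} \label{slice}
There is a point $o \in M$ such that $-f(o) \notin f(M)$.
\end{lemma}

{\bf Proof}. The vectors $tf(x)$, with $t \in \R$ and $x \in M$, form a $C^1$ image of an $(n+1)$-manifold, which has measure zero in $V^{n+2}$. Pick a vector $e$ outside this set, and let $o$ be a point of maximum of $|e \cdot f|$. If $f(x)=-f(o)$, then both $x$ and $o$ are extrema of $e \cdot f$. Thus $T_x$ and $T_o$ are orthogonal to the plane spanned by $e$ and $f(o)$. By (\ref{two}), $x=o$, which is absurd since $f(o) \neq 0$.
\proofend

Now we contract $M$. Give it a smooth Riemannian metric, with distance $d$. As $M$ is compact and $f$ is locally injective, there is an $\eps>0$, smaller than the injectivity radius, such that $f(x) \neq f(y)$ whenever $d(x,y)=\eps$. By the two lemmas and compactness, there is a number $c \in (0,1)$ such that
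\begin{equation} \label{bounds}
\phi(x,y)<c \ \ \mbox{if}\ \ d(x,y)=\eps, \qquad \phi(x,o)>-c \ \ \mbox{for all}\ x.
\end{equation}

By Lemma \ref{crit}, the compact set $K=\{|\phi| \leq c\}$ contains no critical points. Hence a large multiple $X$ of the gradient of $\phi$ satisfies
\begin{equation} \label{field}
d\phi(X)>1 \ \ \mbox{on}\ K, \qquad X(o,o)=0.
\end{equation}
(If $f$ is only $C^1$, replace $X$ by a uniformly close smooth field that still vanishes at $(o,o)$; this preserves (\ref{field}).) Let $(u_t(x),v_t(x))$ be the trajectory of $X$ that starts at $(x,o)$.

Along this trajectory $\phi$ starts above $-c$, and it grows with speed greater than 1 whenever it lies in $[-c,c]$. So it exceeds $c$ before time 2, and never comes back. By (\ref{bounds}), the continuous function $d(u_2(x),v_2(x))$ on $M$ omits the value $\eps$. It vanishes at $x=o$ and $M$ is connected, so it is less than $\eps$ everywhere. Therefore the shortest geodesics from $u_2(x)$ to $v_2(x)$ give a homotopy between the maps $u_2$ and $v_2$, and
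$$
{\rm id}_M=u_0 \simeq u_2 \simeq v_2 \simeq v_0 \equiv o.
$$
A closed manifold of positive dimension is not contractible, and Theorem \ref{main} follows.
\proofend

\begin{remark} \label{short}
{\rm The same flow tells where to look for parallel tangent spaces. Let $Q$ be the round sphere, let $M$ be connected, and suppose that $f(M)$ lies in a closed spherical ball of radius $r<\pi$ centered at one of its own points $f(o)$. Then $T_x=T_y$ for some $x,y$ whose images are at a positive spherical distance not exceeding $r$. Indeed, otherwise $\phi$ has no critical values in $[\cos r,1)$, and the contraction goes through with $K=\{\cos r \leq \phi \leq c\}$ and $c$ close to 1.}
\end{remark}

\section{Paraboloids and cones. Open questions}

Up to an affine transformation, a quadric with non-singular projective closure is either as in Theorem \ref{main} or a paraboloid. Hyperbolic paraboloids are among the surfaces discussed in \cite{Ta}, and cones are allowed in \cite{S-S}. For completeness we cover both types; here maxima and minima suffice.

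\begin{theorem} \label{other}
The conclusion of Theorem \ref{main} also holds for

{\rm (i)} the paraboloid $\{(w,w \cdot w)\} \subset W \oplus \R$, where dot is a non-degenerate symmetric bilinear form on $W^{n+1}$;

{\rm (ii)} the cone $\{v \in V \mid v \cdot v=0\}$, with $V$ as in Theorem \ref{main}.
\end{theorem}

{\bf Proof}. Suppose that $f$ is a skew brane.

(i) Write $f=(g,g \cdot g)$; then $g: M \to W$ is an immersion. Following \cite{Ta}, put $\psi(x,y)=w \cdot w$, where $w=g(x)-g(y)$. At a critical point of $\psi$ with $w \neq 0$, both $dg(T_xM)$ and $dg(T_yM)$ equal $w^{\perp}$. Since $g(x) \cdot \xi=g(y) \cdot \xi$ for $\xi \in w^{\perp}$, this gives
$$
T_x=\{(\xi,\, 2g(x) \cdot \xi) \mid \xi \in w^{\perp}\}=T_y,
$$
which is excluded. So $w=0$ at all critical points, and the maximum and the minimum of $\psi$ are both zero. Then every point is critical and $g$ is constant, a contradiction.

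(ii) We repeat the argument of \cite{S-S}. As in Lemma \ref{crit}, the vectors $f(x)$ and $f(y)$ are dependent at every critical point of $\phi$, and this now gives $\phi=0$ there. Again $\phi$ vanishes identically and every point is critical. Thus $f(M)$ lies in a line, which is impossible for an immersed closed manifold of positive dimension.
\proofend

We end with two questions that our argument does not answer.
\smallskip

{\bf Problem 1}. The flow above detects one pair of parallel tangent spaces. Problem 1 of \cite{Ta} asks for lower bounds on the number of pairs in terms of the topology of $M$. Can they be obtained, without genericity, by moving other cycles of $M \times M$?
\smallskip

{\bf Problem 2}. Does Theorem \ref{main} hold in all dimensions if the form is degenerate, so that $Q$ is a cylinder? In this case $\phi$ does not distinguish points on the same ruling, and the number $c$ in (\ref{bounds}) need not exist.

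\begin{thebibliography}{99}

\bibitem{Fa1} M. Farber. Topological complexity of motion planning. Discrete Comput. Geom. {\bf 29} (2003), 211--221.

\bibitem{Fa2} M. Farber. Invitation to topological robotics. European Math. Soc., Z\"urich, 2008.

\bibitem{Gh} M. Ghomi. Nonexistence of skew loops on ellipsoids. Proc. Amer. Math. Soc. {\bf 133} (2005), 3687--3690.

\bibitem{G-S} M. Ghomi, B. Solomon. Skew loops and quadric surfaces. Comment. Math. Helv. {\bf 77} (2002), 767--782.

\bibitem{M-S} S. Mescher, M. Stegemeyer. Approaches to critical point theory via sequential and parametrized topological complexity. arXiv:2411.01980.

\bibitem{Mi} J. Milnor. Topology from the differentiable viewpoint. Univ. Press of Virginia, Charlottesville, 1965.

\bibitem{Se} B. Segre. Global differential properties of closed twisted curves. Rend. Sem. Mat. Fis. Milano {\bf 38} (1968), 256--263.

\bibitem{S-S} J.-P. Sha, B. Solomon. No skew branes on non-degenerate hyperquadrics. Math. Z. {\bf 257} (2007), 225--229; arXiv:math/0412197.

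\bibitem{Ta} S. Tabachnikov. On skew loops, skew branes and quadratic hypersurfaces. Moscow Math. J. {\bf 3} (2003), 681--690.

\bibitem{T-T} S. Tabachnikov, Yu. Tyurina. Existence and non-existence of skew branes. arXiv:math/0504484.

\bibitem{Wh} J. White. Global properties of immersions into Euclidean spheres. Indiana Univ. Math. J. {\bf 20} (1971), 1187--1194.

\end{thebibliography}

\end{document}
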